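\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{hyperref}

\newcommand*\bQ{\mathbb{Q}}
\newcommand*\bZ{\mathbb{Z}}
\newcommand*\bR{\mathbb{R}}
\newcommand*\OK{\mathcal{O}_K}
\newcommand*\OL{\mathcal{O}_L}
\newcommand*\defined[1]{\textsl{#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Addition determines smallest conjugates]{Addition of totally positive integers determines smallest conjugates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\OK^+(+)$ be the semigroup formed by the totally positive integers of a totally real number field $K$ under addition.
We give a proof in a few lines that this semigroup determines $K$, a theorem of Hejda and Kala for quadratic fields and of Kala and Roy in general.
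The point is that the smallest conjugate of a quotient $\alpha/\beta$ is a Dedekind cut defined by addition alone.
From the same observation we obtain a formula for the discriminant in the quadratic case, and a description of all isomorphisms between these semigroups, also in infinite degree.
\end{abstract}

\maketitle

\section{Introduction}

As an additive group, the ring of integers $\OK$ of a totally real number field $K$ remembers only the degree of $K$.
Its subsemigroup $\OK^+(+)$ of totally positive elements is a much finer object.
Its generators, the \defined{indecomposables}, appear in Siegel's work on sums of squares~\cite{Si} and in the lower bounds of Blomer and Kala for ranks of universal quadratic forms~\cite{BK}.

For real quadratic fields, Hejda and Kala~\cite[Theorem~6]{HK} proved that the abstract semigroup $\OK^+(+)$ determines $K$.
They start from the description of indecomposables by continued fractions, due to Dress and Scharlau~\cite{DS}, find all relations among the indecomposables, and classify the elements that have only one decomposition.
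From these elements they build a labelled infinite path, on which they read off the continued fraction, and hence the field.
Their question about higher degrees was recently answered by Kala and Roy~\cite[Theorem~1.1]{KR}, whose proof is the closest to ours and needs no continued fractions.
It recovers the degree $n$ and a basis, embeds the semigroup in $\bR^n$, identifies the extreme rays of the closed cone that it spans, and solves a linear system formed from these rays.
The solution consists of quotients of basis elements, which generate a copy of $K$.

The aim of this note is to prove the theorem, in every degree, by looking at just two elements of the semigroup.
Given $\alpha,\beta\in\OK^+$, we ask for which positive integers $m,n$ the equation
\[
	n\alpha=m\beta+\gamma
\]
has a solution $\gamma\in\OK^+$.
This happens exactly when $m/n$ is less than the smallest conjugate of $\alpha/\beta$ (Lemma~\ref{lem:cut}).
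So the semigroup knows this real number, and with it the minimal polynomial of $\alpha/\beta$.
Taking $\alpha/\beta$ to be a primitive element gives Theorem~\ref{thm:main}.
The argument involves no indecomposables, group of differences, or convex geometry, and its only input is basic field theory.
In particular, we neither use nor reprove the results of~\cite{HK} on relations, unique decompositions, and norms.

We then give two further applications of the lemma.
Corollary~\ref{cor:disc} expresses the discriminant of a real quadratic field directly in terms of its semigroup.
Theorem~\ref{thm:all} shows that each isomorphism $\OK^+\to\OL^+$ is a field isomorphism followed by multiplication by a totally positive unit, even when the fields have infinite degree.

Measuring a ratio by comparing multiples is of course an old idea.
It is Eudoxus' definition of proportion in Book~V of Euclid's \emph{Elements}, and it underlies H\"older's embedding theorem~\cite{Ho}.
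For partial orders, the same quantity occurs in the construction of states on ordered groups~\cite[Ch.~4]{Go} and in the definition of Hilbert's projective metric~\cite{Bu}, where its value on the positive orthant is the familiar $\min_i x_i/y_i$.
What we add is the remark that in $\OK^+$ a single value of this quantity already generates a copy of the field.
Theorem~\ref{thm:all} is also related to the fact that extremal states on a partially ordered ring with order unit $1$ are multiplicative, which Handelman~\cite{Ha} applies to algebraic fields; we will not need that fact.

\section{Preliminaries}\label{sec:prelim}

By a \defined{totally real field} we mean a subfield $K\subset\bR$, algebraic over $\bQ$, all of whose complex embeddings have real image.
It is a \defined{number field} if $[K:\bQ]$ is finite.
The \defined{conjugates} of $x\in K$ are the roots of its minimal polynomial over $\bQ$, or equivalently the numbers $\sigma(x)$ for the embeddings $\sigma\colon K\to\bR$.
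We denote the smallest of them by
\[
	\mu(x)\coloneqq\min_\sigma\sigma(x).
\]
Since $x$ and $\mu(x)$ have the same minimal polynomial, $\bQ(x)\simeq\bQ(\mu(x))$.

An element $x$ is \defined{totally positive} if $\mu(x)>0$.
We write $\OK$ for the ring of algebraic integers in $K$ and $\OK^+$ for the set of its totally positive elements.
Any $x\in K$ can be moved into $\OK^+$ by first multiplying it by a positive integer that makes it integral, and then adding a large positive integer.
Hence $\OK^+$ spans $K$ over $\bQ$.
If $K$ is a number field, then applying this to a primitive element gives $K=\bQ(\theta)$ for some $\theta\in\OK^+$.

An \defined{isomorphism} $\varphi\colon\OK^+\to\OL^+$ always means a bijection that preserves addition.
We do not assume that $\varphi(1)=1$.

\section{Ratios in the semigroup \texorpdfstring{$\OK^+(+)$}{OK+(+)}}

We first show that addition determines the smallest conjugate of every quotient.

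\begin{lemma}\label{lem:cut}
Let $K,L$ be totally real fields and $\varphi\colon\OK^+\to\OL^+$ an isomorphism.
Then
\[
	\mu\bigl(\varphi(\alpha)/\varphi(\beta)\bigr)=\mu(\alpha/\beta)
	\quad\text{for all }\alpha,\beta\in\OK^+.
\]
\end{lemma}

\begin{proof}
Let $m,n$ be positive integers.
The algebraic integer $n\alpha-m\beta$ is totally positive if and only if $n\sigma(\alpha)>m\sigma(\beta)$ for every embedding $\sigma$.
Dividing by $n\sigma(\beta)>0$, we get
\begin{equation}\label{eq:cut}
	n\alpha\in m\beta+\OK^+
	\quad\Longleftrightarrow\quad
	m/n<\mu(\alpha/\beta).
\end{equation}
As $\varphi$ is an additive bijection, the left-hand side is equivalent to $n\varphi(\alpha)\in m\varphi(\beta)+\OL^+$.
By~\eqref{eq:cut} for $L$, this says that $m/n<\mu\bigl(\varphi(\alpha)/\varphi(\beta)\bigr)$.
Thus the two positive real numbers in the statement have the same positive rationals below them, and so they are equal.
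\end{proof}

The main theorem follows at once.

\begin{theorem}[\cite{HK,KR}]\label{thm:main}
Let $K,L$ be totally real number fields.
If $\OK^+(+)\simeq\OL^+(+)$, then $K\simeq L$.
In particular, distinct real quadratic fields have non-isomorphic semigroups of totally positive integers.
\end{theorem}

\begin{proof}
Let $\varphi\colon\OK^+\to\OL^+$ be an isomorphism.
Write $K=\bQ(\theta)$ with $\theta\in\OK^+$, and put $\eta\coloneqq\varphi(\theta)/\varphi(1)\in L$.
Lemma~\ref{lem:cut} gives $\mu(\theta)=\mu(\eta)$, whence
\[
	K=\bQ(\theta)\simeq\bQ(\mu(\theta))=\bQ(\mu(\eta))\simeq\bQ(\eta)\subset L.
\]
So $K$ embeds in $L$, and by symmetry $L$ embeds in $K$.
The degrees are therefore equal, and $K\simeq L$.
Finally, a subfield of $\bR$ isomorphic to $\bQ(\sqrt D)$ contains $\sqrt D$, and so it equals $\bQ(\sqrt D)$.
\end{proof}

Note that the proof is also an explicit reconstruction.
Given the abstract semigroup $S=\OK^+$, define for $\alpha,\beta\in S$
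\[
	\rho(\alpha,\beta)\coloneqq\sup\{\,m/n : m,n\in\bZ_{>0},\ n\alpha\in m\beta+S\,\}.
\]
Then $\rho(\alpha,\beta)=\mu(\alpha/\beta)$ by~\eqref{eq:cut}.
Each of the fields $\bQ(\rho(\alpha,\beta))$ thus embeds in $K$, and those of the largest degree are isomorphic to $K$.
In the quadratic case we can even write down the discriminant.

\begin{corollary}\label{cor:disc}
Let $K$ be a real quadratic field of discriminant $\Delta$, let $S=\OK^+$, and put $d(\alpha,\beta)\coloneqq\rho(\beta,\alpha)^{-1}-\rho(\alpha,\beta)$.
Then
\[
	\sqrt\Delta=\max_{\beta\in S}\ \min\{\,d(\alpha,\beta):\alpha\in S,\ d(\alpha,\beta)\neq0\,\}.
\]
\end{corollary}

\begin{proof}
Let $x\mapsto x'$ be the nontrivial automorphism of $K$.
We have $\OK=\bZ+\bZ\omega$ with $\omega-\omega'=\sqrt\Delta$, and after adding an integer to $\omega$ we may assume that $\omega\in S$.
In particular, $x-x'\in\bZ\sqrt\Delta$ for all $x\in\OK$.
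Since $\rho(\beta,\alpha)^{-1}$ is the largest conjugate of $\alpha/\beta$,
\[
	d(\alpha,\beta)
	=\Bigl|\frac\alpha\beta-\frac{\alpha'}{\beta'}\Bigr|
	=\frac{|\alpha\beta'-(\alpha\beta')'|}{\beta\beta'}
	\in\frac{\sqrt\Delta}{\beta\beta'}\,\bZ_{\geq0}.
\]
Moreover, $d(\omega\beta,\beta)=\sqrt\Delta$.
Hence for every $\beta$ the minimum exists and is at most $\sqrt\Delta$, and for $\beta=1$ it equals $\sqrt\Delta$.
\end{proof}

\section{Describing all isomorphisms}

The proof of Theorem~\ref{thm:main} applied Lemma~\ref{lem:cut} to a primitive element only.
By applying it to all elements, we can determine the map $\varphi$ itself and drop the assumption on the degree.

\begin{theorem}\label{thm:all}
Let $K,L$ be totally real fields, of finite or infinite degree.
The isomorphisms $\OK^+\to\OL^+$ are exactly the maps
\[
	\alpha\mapsto\varepsilon\,\psi(\alpha),
\]
where $\psi\colon K\to L$ is a field isomorphism and $\varepsilon$ is a totally positive unit of $\OL$.
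The map determines $\varepsilon$ and $\psi$ uniquely.
\end{theorem}

\begin{proof}
A field isomorphism carries $\OK^+$ onto $\OL^+$, and multiplication by a totally positive unit permutes $\OL^+$, so all these maps are isomorphisms.
Uniqueness holds because $\varepsilon$ is the image of $1$ and $\OK^+$ spans $K$.

Conversely, let $\varphi$ be an isomorphism and $\varepsilon\coloneqq\varphi(1)$.
By Section~\ref{sec:prelim}, every element of $K$ has the form $(\alpha-\beta)/n$ with $\alpha,\beta\in\OK^+$ and $n\in\bZ_{>0}$, and likewise for $L$.
Put
\[
	\psi\Bigl(\frac{\alpha-\beta}{n}\Bigr)\coloneqq\frac{\varphi(\alpha)-\varphi(\beta)}{n\varepsilon}.
\]
An equality $(\alpha-\beta)/n=(\alpha_1-\beta_1)/n_1$ amounts to the relation $n_1\alpha+n\beta_1=n\alpha_1+n_1\beta$, and such relations are preserved by $\varphi$ and $\varphi^{-1}$.
So $\psi\colon K\to L$ is a well-defined bijection.
It is additive, hence $\bQ$-linear, and $\varphi=\varepsilon\psi$ on $\OK^+$.
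By Lemma~\ref{lem:cut} with $\beta=1$, the number $\psi(\alpha)$ is a conjugate of $\alpha$ for every $\alpha\in\OK^+$.

Let us show that $\psi$ is multiplicative.
Fix $\alpha,\beta\in\OK^+$ and consider the number field $F\coloneqq\bQ(\alpha,\beta)$.
For each positive integer $t$, the element $x_t\coloneqq\alpha+t\beta+t^2\alpha\beta$ lies in $\OK^+\cap F$, and so $\psi(x_t)=\sigma(x_t)$ for some embedding $\sigma\colon F\to\bR$.
As $F$ has finitely many embeddings, the same $\sigma$ occurs for three values of $t$.
The polynomial
\[
	\bigl(\psi(\alpha)-\sigma(\alpha)\bigr)
	+\bigl(\psi(\beta)-\sigma(\beta)\bigr)T
	+\bigl(\psi(\alpha\beta)-\sigma(\alpha\beta)\bigr)T^2
\]
then has three roots, so all its coefficients vanish.
Therefore $\psi(\alpha\beta)=\sigma(\alpha)\sigma(\beta)=\psi(\alpha)\psi(\beta)$.
By bilinearity this identity extends from $\OK^+$ to $K$, and $\psi$ is a field isomorphism.

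Finally, $1\in\OL^+=\varphi(\OK^+)=\varepsilon\OL^+$, so the totally positive integer $\varepsilon$ is a unit.
\end{proof}

In particular, the automorphism group of $\OK^+(+)$ is the semidirect product $\OK^{\times,+}\rtimes\operatorname{Aut}(K)$, where $\OK^{\times,+}$ is the group of totally positive units.

\end{document}
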